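\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\braket}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Hyperbolic Field Theories and Lagrangian Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

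\begin{abstract}
The boundary values of the solutions of a field theory on a compact region
form its evolution relation. Cattaneo and Mnev showed that this relation is
Lagrangian for the wave equation in two dimensions, and they conjectured the
same in higher dimensions for suitable metrics. We prove the conjecture in
every dimension and signature, for all nontrapping metrics and all boundaries
that change causal type transversally. The condition on the boundary is generic.
It cannot be dropped for smooth solutions, but it is not needed for solutions
of class $H^1$. The same results hold for Maxwell theory and for the linearized
Yang--Mills and Einstein equations on compact regions of globally hyperbolic
spacetimes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(N,g)$ be a pseudo-Riemannian manifold of dimension $d\ge2$ and $M\subset N$
a compact domain with smooth boundary. We write $M=\{r\ge0\}$ with $\dd r\ne0$
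on $\de M$. Let $P=\Box_g+V$, where $V$ is a smooth real function, and let
$\calF:=C^\infty(M)$ be the space of real fields, smooth up to the boundary.
With $(\ ,\ )$ denoting the integral pairing, set
\begin{equation}\label{e:omega}
\omega(\phi,\psi):=(P\phi,\psi)-(\phi,P\psi),\qquad \phi,\psi\in\calF.
\end{equation}
By Green's formula, $\omega$ is an integral over $\de M$ that involves only the
$1$-jets of $\phi$ and $\psi$. The space of boundary fields is the weak
symplectic vector space
\[
\Phi:=\calF/\ker\omega,
\]
and the \emph{evolution relation} $L\subset\Phi$ is the image of
$\ker P\subset\calF$. It is isotropic by \eqref{e:omega}, and it is called
Lagrangian if it equals its symplectic orthogonal $L^\perp$.

That $L$ be Lagrangian is a basic requirement in the descriptions of field
theory on bounded regions in \cite{KT,O,CMR}. If $\de M$ consists of two Cauchy
surfaces, it follows from the well-posedness of the Cauchy problem, and if $g$
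is Riemannian it follows from elliptic theory. Neither argument applies to,
say, a ball in Minkowski space, whose boundary has spacelike, timelike and
light-like points. To describe the last ones, put
\[
p(x,\xi):=g_x^{-1}(\xi,\xi),\qquad \rho:=p(\dd r)|_{\de M},\qquad
\Sigma:=\{\rho=0\}\subset\de M.
\]
We say that $\de M$ is \emph{transverse} if $0$ is a regular value of
$\rho\colon\de M\to\bbR$. We say that $M$ is \emph{nontrapping} if it contains
no inextendible null geodesic of $N$.

\subsection{The main results}
Section~\ref{s:orth} describes $L^\perp$ and Section~\ref{s:light} studies the
light-like points. From these we deduce, in subsection~\ref{s:proofsmooth}, the
following result.

\begin{Thm}\label{t:smooth}
If $M$ is nontrapping and $\de M$ is transverse, then $L$ is Lagrangian.
\end{Thm}

For the wave equation in $d=2$, Cattaneo and Mnev \cite{CM} proved that $L$ is
Lagrangian for domains in the Minkowski plane whose boundary has finitely many
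light-like points, all with nonzero curvature, and they extended this to a class
of Lorentzian surfaces. Their proof uses the splitting of a solution into left
and right movers. They conjectured that the result persists in higher
dimensions for sufficiently nice metrics. Theorem~\ref{t:smooth} proves this,
with nontrapping as the condition on the metric. Every compact domain in a
strongly causal spacetime, or in a flat space $\bbR^{m,n}$, is nontrapping. Some
condition on the metric is needed, as the Misner space shows \cite{CM}.

Transversality is the higher-dimensional form of the boundary assumption of
\cite{CM}. Indeed, at a point of $\Sigma$ the vector $\grad r$ is null and
tangent to $\de M$, and $\dd\rho=2\nabla^2r(\grad r,\cdot)$. So the condition says
that this vector is not in the kernel of the second fundamental form
$\nabla^2r|_{T\de M}$. It holds for all ellipsoids in flat space. By Thom's jet
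transversality theorem, it holds for an open and dense set of embeddings of
$\de M$ into $N$. It cannot be omitted: Example~\ref{x:counter} gives, in every
dimension, a convex domain in Minkowski space with analytic boundary for which
$L\ne L^\perp$.

For an arbitrary boundary one has to allow less regular solutions. We call
$\phi\in H^1(M)$ a \emph{weak solution with boundary value} $[w]\in\Phi$ if
\begin{equation}\label{e:weak}
(\phi,P\psi)=-\omega(w,\psi)\qquad\forall\psi\in\calF,
\end{equation}
and we denote by $\widehat L\supset L$ the space of these boundary values. In
subsection~\ref{s:proofweak} we prove

\begin{Thm}\label{t:weak}
If $M$ is nontrapping, then $\widehat L=L^\perp$ and $\widehat L$ is Lagrangian.
In particular, $L$ lies in exactly one Lagrangian subspace of\/ $\Phi$.
\end{Thm}

This is akin to the results of \cite{BF} on abstract Cauchy data spaces of
symmetric operators in a Hilbert space. It is the easier of the two theorems.
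The main work is the regularity statement $\widehat L=L$ contained in
Theorem~\ref{t:smooth}.

\subsection{The case of gauge theories}\label{s:gauge}
Let $E$ and $F$ be real vector bundles over $N$ with nondegenerate symmetric
fiber forms. By a \emph{linear gauge theory} we mean a formally self-adjoint
second order operator $P$ on $E$ and a first order operator $K$ from $F$ to $E$
such that
\begin{enumerate}
\item[(G1)] $PK=0$;
\item[(G2)] $Q:=P+KK^*$ has the same principal part as $\Box_g\cdot\id_E$;
\item[(G3)] there are a connection $\nabla$ on the jet bundle $J^1F$ and a first
order operator $\Theta$ with $\nabla j^1\lambda=\Theta K\lambda$ for all sections
$\lambda$ of $F$.
\end{enumerate}
The case $F=0$ is allowed. The first two conditions are modeled on \cite{HS}.
The third says that the second derivatives of $\lambda$ can be expressed through
the $1$-jets of $\lambda$ and $K\lambda$. We take $\calF:=C^\infty(M;E)$ and
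define $\omega$, $\Phi$, $L$ and $\widehat L$ as before.

\begin{Thm}\label{t:gauge}
Consider a linear gauge theory on a globally hyperbolic Lorentzian manifold $N$.
For every compact domain $M\subset N$ with smooth boundary,
$\widehat L=L^\perp$ is Lagrangian. If $\de M$ is transverse, then $L$ is
Lagrangian.
\end{Thm}

The examples in subsection~\ref{s:examples} then give

\begin{Cor}\label{c:physics}
Consider Maxwell theory on a globally hyperbolic spacetime, or the linearization
of the wave map, Yang--Mills or vacuum Einstein equations (the last for $d\ge3$)
at a smooth solution on such a spacetime. The evolution relation of every compact
domain with transverse boundary is Lagrangian.
\end{Cor}

For the nonlinear theories this is a statement about Zariski tangent spaces to
the space of solutions. We do not claim that this space is a manifold. For
abelian gauge theory in Riemannian signature, see \cite{DM}.

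\subsection{The method}
Our first step resembles Cattaneo's treatment of the Poisson sigma model \cite{C}.
There the linearized constraint is solved by parallel transport, and the
resulting integral operator is moved to the other argument of the symplectic
form. This turns membership in the symplectic orthogonal space into a
differential equation with boundary conditions, and it leads to the Lagrangian
property of the evolution relations. We do the same with a Green operator in
place of integration along a path. An element of $L^\perp$ then becomes a wave,
produced by a source in $M$, that is pure gauge outside $M$.

The new difficulty is that such a source may emit singularities at the points of
$\Sigma$. We show that at the first emitting point on a light ray, the tangential
averages of the wave have a logarithmic singularity on the outer side of
$\de M$, where there can be none. The local model for the wave is a real version
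of Leray's uniformization at characteristic points \cite{L}. It is also a special
case of the parametrix of Melrose and Uhlmann \cite{MU}. We construct it directly.

\section{The symplectic orthogonal space}\label{s:orth}
We treat all the theorems together. From now on we assume one of the following:
\begin{enumerate}
\item[(H1)] $P=Q=\Box_g+V$, $F=0$, and $M$ is nontrapping;
\item[(H2)] $(P,K)$ is a linear gauge theory and $N$ is globally hyperbolic.
\end{enumerate}
Set $X:=M$ in the first case, and let $X$ be the causal future $J^+(M)$ in the
second. In both cases \emph{$X$ is closed and contains no inextendible null
geodesic}. For (H2) this holds because there is a Cauchy surface disjoint from
$J^+(M)$.

\subsection{Notation and standard facts}\label{s:facts}
Symbols are normalized so that $\sigma_{\Box_g}=p$. For $\xi\ne0$ the map
$\sigma_K(\xi)$ is injective, and hence $\sigma_{K^*}(\xi)$ is surjective. To see
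this, let $\sigma_K(\xi)c=0$ at $x$, and apply (G3) to $\lambda=\ell^2c$, where
$\ell(x)=0$ and $\dd\ell(x)=\xi$. The $1$-jets of $\lambda$ and $K\lambda$ vanish
at $x$, so the $2$-jet of $\lambda$ vanishes too, and $c(x)=0$.

Put $Q_0:=K^*K$. From $PK=0$ and $K^*P=0$ we get
\begin{equation}\label{e:inter}
QK=KQ_0,\qquad K^*Q=Q_0K^*.
\end{equation}
In particular $\sigma_{Q_0}=p\cdot\id_F$.

A \emph{ray} is an integral curve of the Hamiltonian vector field $H_p$ in
$\{p=0\}\subset T^*N\setminus0$. Rays project to null geodesics. We use three
classical results.
\begin{enumerate}
\item[(F1)] Let $s\in\bbR\cup\{\infty\}$. If $Qu$ is microlocally in $H^s$ along
a segment of a ray, and $u$ is microlocally in $H^{s+1}$ at one of its points,
then $u$ is microlocally in $H^{s+1}$ along the segment. See \cite{DH} and
\cite[Theorem~26.1.4]{H}, and \cite{D} for systems.
\item[(F2)] Under (H1), the distributions supported in $M$ and annihilated by $P$
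form a finite-dimensional space, and every $f\in\calF$ orthogonal to this space
lies in $P\calF$. See \cite{DH} and \cite[Theorem~26.1.7]{H}.
\item[(F3)] Under (H2), for $j\in C_c^\infty(N;E)$ there is a unique smooth
solution $Gj$ of $QGj=j$ supported in the causal past of a compact set. It is
supported in $J^-(\supp j)$ and depends continuously on $j$. The same holds for
$Q_0$, with a Green operator $G_0$. See \cite[Chapter~3]{BGP}.
\end{enumerate}
By uniqueness and \eqref{e:inter}, $GK=KG_0$ and $K^*G=G_0K^*$.

We identify a neighborhood of $\de M$ with $(-2\epsilon,2\epsilon)\times\de M$,
with $r$ as first coordinate, and we denote the outer collar by
$\Omega:=(-\epsilon,0)\times\de M$. For $f\in\calF$, we write $f^0$ for its
extension by zero to $N$.

\subsection{Parallel transport in the collar}
The next lemma recognizes the fields that are pure gauge on $\Omega$.

\begin{Lem}\label{l:collar}
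Let $u\in H^1_\loc(N;E)$ satisfy $(u,j)=0$ for all $j\in C_c^\infty(\Omega;E)$
with $K^*j=0$. Then $u=K\lambda$ on $\Omega$ for some $\lambda\in H^2_\loc(N;F)$.
If $u$ is smooth, $\lambda$ can be chosen smooth.
\end{Lem}

\begin{proof}
We claim that for any connection $\nabla$ on a vector bundle over $\Omega$ there
are weakly continuous operators $R$ and $\Pi$ on distributions, with $\Pi$ of
finite rank, such that $s=R\nabla s+\Pi s$.

Consider first an open cube with coordinates $(x_1,x')$. Trivialize the bundle by
parallel transport along $x_1$, so that $\nabla_1=\de_1$ and
$\nabla_i=\de_i+A_i$. Fix a test function $\eta(x_1)$ of integral one and put
$\tilde s:=\int\eta s\,\dd x_1$. Then $s=\tilde s+I\nabla_1s$, where $I$ takes the
primitive in $x_1$ with zero $\eta$-average. For $i>1$,
\[
\de_i\tilde s+\Big(\int\eta A_i\,\dd x_1\Big)\tilde s
=\int\eta\,(\nabla_is-A_iI\nabla_1s)\,\dd x_1.
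\]
The left-hand side is a covariant derivative of $\tilde s$ on a cube of lower
dimension, and the right-hand side depends continuously on $\nabla s$. So the
claim for cubes follows by induction, starting with $\Pi=\id$ in dimension zero.
For $\Omega$, use finitely many cubes $(-\epsilon,0)\times U_\alpha$ and a
partition of unity on $\de M$.

Applying the claim to $s=j^1\lambda$ and using (G3), we get
$\lambda=R'K\lambda+\Pi'\lambda$ with $R'$ continuous and $\Pi'$ of finite rank.
Hence
\[
K\calD'(\Omega;F)=\{u: u-KR'u\in K(\im\Pi')\}
\]
is weakly closed. It is therefore the annihilator of the test sections $j$ with
$K^*j=0$, and our $u$ equals $K\lambda$ for a distribution $\lambda$ on $\Omega$.

Now $s=j^1\lambda$ satisfies $\nabla s=\Theta u\in L^2(\Omega)$, so
$s\in H^1_\loc(\Omega)$. Integrating this equation in $r$, starting from
$r=-\epsilon/2$, gives $s\in L^2(\Omega)$ and hence $s\in H^1(\Omega)$. If $u$ is
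smooth, the same argument shows that $s$ is smooth on $\overline\Omega$. It remains
to extend $\lambda$ to $N$.
\end{proof}

\subsection{The transposed equation}
Call $f\in\calF$ \emph{admissible} if $(f,\psi)=0$ for all $\psi\in\calF$ with
$P\psi=0$. By \eqref{e:omega},
\begin{equation}\label{e:dict}
\begin{aligned}
{}[w]\in L^\perp&\iff Pw\text{ is admissible},\\
[w]\in L&\iff Pw\in P(\ker\omega).
\end{aligned}
\end{equation}
In particular, the elements of $P(\ker\omega)$ are admissible. Testing against
$\psi=K\theta$ shows that every admissible $f$ satisfies
\begin{equation}\label{e:cons}
K^*f^0=0\quad\text{on }N.
\end{equation}

\begin{Prop}\label{p:wave}
If $f$ is admissible, there are $u\in H^1_\loc(N;E)$ and
$\lambda\in H^2_\loc(N;F)$ such that
\[
Pu=Qu=f^0,\qquad \supp u\subset X,\qquad u=K\lambda\ \text{ on }\Omega.
\]
If $f^0$ is smooth, then $u$ and $\lambda$ can be chosen smooth.
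\end{Prop}

\begin{proof}
Any distribution $u$ supported in $X$ with $Qu=f^0$ lies in $H^1_\loc$, and it is
smooth if $f^0$ is. This follows from ellipticity where $p\neq0$, and from (F1)
where $p=0$, because every inextendible null geodesic leaves $X$.

Assume (H1). By (F2), the operator $P$ on the Fr\'echet space $\calF$ has closed
range. So the range of its transpose is the annihilator of $\ker P$. The dual of
$\calF$ is the space of distributions supported in $M$, so there is such a
distribution $u$ with $Pu=f^0$. We take $\lambda=0$.

Assume (H2). Define $u$ by
\[
(u,j):=(f^0,Gj),\qquad j\in C_c^\infty(N;E).
\]
Then $Qu=f^0$ and $\supp u\subset J^+(M)$. By \eqref{e:cons},
$(u,K\theta)=(f^0,KG_0\theta)=0$ for every test section $\theta$. Thus $K^*u=0$
and $Pu=f^0$. Let now $j$ be supported in $\Omega$, with $K^*j=0$. Then
$K^*Gj=0$, so $PGj=j$ vanishes on $M$. Since $f$ is admissible, $(u,j)=0$, and
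Lemma~\ref{l:collar} provides $\lambda$.
\end{proof}

\section{Light-like points}\label{s:light}
In this section $\de M$ is transverse. Let $\Lambda\subset T^*N\setminus0$ be the
conormal bundle of $\de M$ without its zero section. A ray can meet $\Lambda$
only over $\Sigma$. At such a point $\dd p$ does not vanish on $T\Lambda$, because
$\dd\rho\ne0$. Since $\Lambda$ is Lagrangian, $H_p$ is not tangent to it. Hence,
for $q\in\Sigma$,
\begin{equation}\label{e:emb}
\begin{gathered}
\bbR\times\Lambda\to T^*N,\quad(t,\nu)\mapsto\exp(tH_p)\nu,\\
\text{is an embedding near }(0,\dd r(q)).
\end{gathered}
\end{equation}

We put $h_k(s):=s_+^k/k!$ for $k\ge0$, so that $h_0$ is the Heaviside function,
and we extend the notation to negative $k$ by $h_{k-1}=h_k'$. We denote by
$\Gamma:=\im\sigma_K(\dd r)$ the subbundle of $E$, defined near $\de M$, of pure
gauge polarizations. Under (H1), $\Gamma=0$.

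\subsection{The formal Cauchy problem}\label{s:formal}
Fix an admissible $f$. The space $\calF_2$ of fields whose $1$-jet vanishes along
$\de M$ lies in $\ker\omega$. So all the elements of
\[
\calA:=f+P\calF_2
\]
are admissible. We say that $q\in\Sigma$ is \emph{obstructed} if there is an
$f_1\in\calA$ such that
\begin{equation}\label{e:obs}
f_1^0=b\,h_k(r)\ \text{ near }q,\qquad b(q)\notin\Gamma_q,
\end{equation}
for some $k\ge0$ and some smooth section $b$.

\begin{Lem}\label{l:formal}
Let $U\subset\de M$ be an open set with no obstructed points, and let $C\subset U$
be compact. Then there is an $f_1\in\calA$ such that $f_1^0$ is smooth near $C$.
\end{Lem}

\begin{proof}
Suppose that $v$ is smooth on $[0,\epsilon)\times U$ and divisible by $r^2$, and
that $f-Pv=b\,h_k(r)$ with $b$ smooth. For $k=0$ we may take $v=0$. Cutting $v$ off,
we see that $f-Pv$ agrees near each point of $U$ with an element of $\calA$.
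Hence $b$ takes values in $\Gamma$ along $\Sigma\cap U$. Moreover,
\eqref{e:cons} gives $\sigma_{K^*}b=0$ on $U$, where all symbols are evaluated at
$\dd r$.

We now solve $\sigma_Pa=b$ on $U$. We have
\begin{equation}\label{e:symb}
\sigma_P=\rho-\sigma_K\sigma_{K^*},\qquad \sigma_{K^*}\sigma_P=0.
\end{equation}
Along $\Sigma$, the image of $\sigma_P$ is $\Gamma$. So there is a smooth $a_1$ on
$U$ with $\sigma_Pa_1=b$ on $\Sigma\cap U$. By transversality,
$b-\sigma_Pa_1=\rho a_2$ with $a_2$ smooth. Then $\sigma_{K^*}a_2=0$ off
$\Sigma$, and so everywhere on $U$. Thus $\sigma_Pa_2=\rho a_2$, and $a=a_1+a_2$ is
a solution.

Since $P(a\,h_{k+2}(r))=(\sigma_Pa+O(r))\,h_k(r)$, replacing $v$ by
$v+a\,h_{k+2}(r)$ raises $k$ by one. Borel's lemma now gives a $v$ such that $f-Pv$
vanishes to infinite order along $U$. We multiply it by a cutoff function equal
to one near $C$.
\end{proof}

\subsection{The logarithmic singularity}
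The following local statement is the main step.

\begin{Prop}\label{p:log}
Let $q\in\Sigma$ and $\gamma(t):=\exp(tH_p)\,\dd r(q)$. Let $u$ and $\lambda$ be
real sections of class $L^2$ near $q$ such that
\[
Qu=b\,h_k(r),\qquad u=K\lambda\ \text{ for }r<0,
\]
with $b$ smooth and $k\ge0$. Assume that $\gamma(t)\notin\WF(u)$ for all small
$t<0$, or for all small $t>0$. Then $b(q)\in\Gamma_q$.
\end{Prop}

\begin{proof}
We only use that $\sigma_Q=p\cdot\id$ and that $\sigma_K$ is injective. So, after
changing the signs of $Q$, $g$ and $b$ if necessary, we may assume that the
hypothesis holds for $t<0$. Choose coordinates $x=(r,y)$ centered at $q$ with
$\de\rho/\de y_1\neq0$, and trivialize the bundles. Suppose that
$b(q)\notin\Gamma_q$. Choose a smooth section $\psi_0$ near $q$ that is orthogonal
to $\Gamma$ and satisfies $\braket{\psi_0}{b}(q)>0$.

\subsubsection*{Step 1: a model for $u$}
Let $S(t,x)$ be the solution near $(0,q)$ of
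\[
\de_tS+p(x,\dd_xS)=0,\qquad S(0,x)=r.
\]
We can write
\begin{equation}\label{e:S}
S=r-t\tilde\rho(t,x),\qquad \tilde\rho(0,\cdot)|_{\de M}=\rho.
\end{equation}
For a smooth $a(t,x)$,
\begin{multline*}
Q\big(a\,h_{m+1}(S)\big)\\
=p(\dd_xS)\,a\,h_{m-1}(S)+(Ta)\,h_m(S)+(Qa)\,h_{m+1}(S),
\end{multline*}
where $T$ is the vector field $2\grad S$ plus a matrix of order zero. Put
$n:=k+2$ and solve the transport equations
\[
(\de_t+T)a_j=-Qa_{j-1},\qquad 0\le j\le n,
\]
with $a_{-1}=0$, $a_0|_{t=0}=b$ and $a_j|_{t=0}=0$ for $j>0$. Then
\begin{equation}\label{e:tele}
Q\sum_ja_jh_{k+1+j}(S)=-\de_t\sum_ja_jh_{k+j}(S)+(Qa_n)\,h_{k+1+n}(S).
\end{equation}
Take $t_0>0$ and a neighborhood of $q$ so small that, for $|t|\le t_0$,
\eqref{e:emb} applies and
\begin{equation}\label{e:pos}
\braket{\psi_0}{a_0}>0,\qquad\de_rS>0,\qquad\de\tilde\rho/\de y_1\ne0.
\end{equation}
Let $\chi\in C_c^\infty(-t_0,t_0)$ be nonnegative and equal to one near $0$, and set
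\[
\tilde u:=\int_0^\infty\chi\sum_ja_jh_{k+1+j}(S)\,\dd t,\qquad
e:=\int_0^\infty\chi'\sum_ja_jh_{k+j}(S)\,\dd t.
\]
By \eqref{e:tele}, $Q\tilde u-b\,h_k(r)-e$ is of class $C^n$.

By the rules for wave front sets of products and pushforwards, $\WF(\tilde u)$ is
contained in the union of $\Lambda$ and the set
\[
\Lambda_+:=\{(x,\tau\,\dd_xS(t,x)): S=\de_tS=0,\ 0<t<t_0,\ \tau\ne0\},
\]
and $\WF(e)\subset\Lambda_+$. By Hamilton--Jacobi theory, we have
$\dd_xS(t,x)=\exp(tH_p)\,\dd r(x_0)$ for some $x_0$ near $q$, and then
\[
\de_tS=-p(\dd r(x_0)),\qquad S=r(x_0)+t\,p(\dd r(x_0)).
\]
So $S=\de_tS=0$ means that $x_0\in\Sigma$. Hence the points of $\Lambda_+$ near
$\dd r(q)$ are of the form $\exp(tH_p)\nu$ with $t>0$ small and $\nu\in\Lambda$ near
$\dd r(q)$. By \eqref{e:emb}, $\gamma(t)\notin\WF(\tilde u)$ for small $t<0$ and
$\gamma(t)\notin\WF(e)$ for small $t\le0$.

Now (F1) shows that $u-\tilde u$ is microlocally in $H^{n+1}$ at $\dd r(q)$. Since
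it is real, the same is true at $-\dd r(q)$, and hence at $\pm\dd r(x)$ for all $x$
in a neighborhood $W$ of $q$.

\subsubsection*{Step 2: tangential averages}
For a test section $\psi$ supported in $W$, put
\[
u_\psi(r):=\int\braket\psi u\,\dd y,
\]
and use the same notation for other distributions. Only the covectors
$\pm\dd r$ contribute to the singularities of such an average. So
$(u-\tilde u)_\psi\in H^{n+1}(\bbR)\subset C^{k+2}(\bbR)$. The derivatives of
$\tilde u$ of order at most $k+1$ are bounded. Therefore
$u_\psi\in W^{k+1,\infty}(\bbR)$ for every $\psi$.

Write $K=\sigma_K(\dd r)\,\de_r+K_y$, where $K_y$ contains no derivative in $r$.
Since $\sigma_K(\dd r)$ has a left inverse, the equation $K\lambda=u$ expresses
$\de_r\lambda$ through $u$, $\lambda$ and $\de_y\lambda$. Integrating by parts in
$y$, we find for every test section $\theta$ on $W$ test sections $\psi_1$ and
$\theta_1$ on $W$ with
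\[
(\lambda_\theta)'=u_{\psi_1}+\lambda_{\theta_1}\qquad\text{for }r<0.
\]
All the $\lambda_\theta$ are in $L^2$. By this identity they are all in $H^1$ on
$\{r<0\}$, hence bounded there. By iteration they are all in $W^{k+2,\infty}$ on
$\{r<0\}$.

Now take $\psi=\beta\psi_0$, where $\beta\in C_c^\infty(W)$, $\beta\ge0$ and
$\beta(q)=1$. As $\psi$ is orthogonal to $\Gamma$, for $r<0$ we have
$u_\psi=(K_y\lambda)_\psi=\lambda_\theta$ for some $\theta$. We conclude that
\begin{equation}\label{e:bounded}
\de_r^{k+2}\tilde u_\psi\ \text{ is bounded on }\{r<0\}.
\end{equation}

\subsubsection*{Step 3: the contradiction}
By the definition of $\tilde u$, the distribution $\de_r^{k+2}\tilde u_\psi$
differs by a bounded function from
\[
\mu(r):=\int_0^\infty\!\!\int\chi\,\braket\psi{a_0}\,(\de_rS)^{k+2}\,\delta(S)\,
\dd y\,\dd t.
\]
By \eqref{e:pos} we may use $\tilde\rho$ as a variable of integration in place of
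$y_1$. By \eqref{e:S}, $\delta(S)=t^{-1}\delta(\tilde\rho-r/t)$. So for $r<0$
\[
\mu(r)=\int_0^\infty B(t,r/t,r)\,\frac{\dd t}t,
\]
where $B$ is continuous and, by \eqref{e:pos}, $B\ge0$ and $B(0,0,0)>0$. Hence
there is a $c>0$ such that, for small $r<0$,
\[
\mu(r)\ge c\int_{|r|/c}^{c}\frac{\dd t}t=c\log\frac{c^2}{|r|}.
\]
This contradicts \eqref{e:bounded}.
\end{proof}

\section{Proofs of the main theorems}
Each of the two proofs below works under (H1) and under (H2). So together they
also prove Theorem~\ref{t:gauge}.

\subsection{Proof of Theorem~\ref{t:weak}}\label{s:proofweak}
Taking $\psi\in\ker P$ in \eqref{e:weak} gives $\widehat L\subset L^\perp$.
Conversely, let $[w]\in L^\perp$. Apply Proposition~\ref{p:wave} to $f=Pw$, and let
$v$ be equal to $u-K\lambda$ on $M\cup\Omega$ and to zero elsewhere. Then
\[
v\in H^1(N;E),\qquad\supp v\subset M,\qquad Pv=(Pw)^0.
\]
So $\phi=w-v$ satisfies \eqref{e:weak}, and $\widehat L=L^\perp$.

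Let $[w_1],[w_2]\in L^\perp$, with corresponding $v_1$ and $v_2$. Extending $w_2$
smoothly to $N$, we get
\[
(Pw_1,w_2)=(Pv_1,w_2)=(v_1,Pw_2)=(v_1,Pv_2),
\]
and similarly $(w_1,Pw_2)=(Pv_1,v_2)$. By density, $P$ is symmetric on compactly
supported sections of class $H^1$. Hence $\omega(w_1,w_2)=0$, that is,
$L^\perp\subset L^{\perp\perp}$. The opposite inclusion follows from
$L\subset L^\perp$. So $L^\perp$ is Lagrangian. Finally, a Lagrangian subspace that
contains $L$ is contained in $L^\perp$, and hence equals it. \qed

\subsection{Proof of Theorem~\ref{t:smooth}}\label{s:proofsmooth}
Let $\de M$ be transverse and let $f$ be admissible. We use the notation of
subsection~\ref{s:formal}.

\begin{Prop}\label{p:none}
There are no obstructed points.
\end{Prop}

\begin{proof}
Let $Z\subset\Sigma$ be the closure of the set of obstructed points, and suppose
that $Z\ne\emptyset$. The set $\Lambda|_Z$ is closed in $T^*N\setminus0$. A maximal
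ray through one of its points passes over $N\setminus X$. Start from there and
follow the ray until it first meets $\Lambda|_Z$. After rescaling the covector,
we obtain a point $q\in Z$, a sign and a segment
\[
\gamma(t)=\exp(\pm tH_p)\,\dd r(q),\qquad -t_1\le t\le0,
\]
such that $\gamma(-t_1)$ lies over $N\setminus X$ and $\gamma(t)\notin\Lambda|_Z$
for $t<0$. These two properties persist when $q$ is moved slightly in $\Sigma$. For
$t$ near $0$ this follows from \eqref{e:emb}, and for the other values of $t$ from
continuity. So we may assume that $q$ is obstructed. Let $f_1\in\calA$ be as in
\eqref{e:obs}.

By \eqref{e:emb}, the intersections of a ray with $\Lambda$ are isolated. So
$\gamma$ meets $\Lambda$ at finitely many negative times, over points
$q_1,\dots,q_l$. These do not lie in $Z$, and in particular they differ from $q$.
Lemma~\ref{l:formal} gives an $f_2\in\calA$ with $f_2^0$ smooth near the $q_i$. Write
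$f_1-f_2=Pv$ with $v\in\calF_2$, and let $\beta$ be a smooth function equal to one
near the $q_i$ and to zero near $q$. Then $f_3:=f_1-P(\beta v)\in\calA$ still
satisfies \eqref{e:obs}, and $f_3^0$ is smooth near the $q_i$. As
$\WF(f_3^0)\subset\Lambda$, we have $\gamma(t)\notin\WF(f_3^0)$ for $t<0$.

Apply Proposition~\ref{p:wave} to $f_3$. The resulting $u$ vanishes outside $X$. By
(F1), $\gamma(t)\notin\WF(u)$ for $-t_1\le t<0$. Proposition~\ref{p:log} then
gives $b(q)\in\Gamma_q$, which contradicts \eqref{e:obs}.
\end{proof}

We can now apply Lemma~\ref{l:formal} with $U=C=\de M$. It gives $f=Pv_1+f_1$, with
$v_1\in\calF_2$ and $f_1^0$ smooth on $N$. Proposition~\ref{p:wave}, applied to $f_1$,
yields smooth $u$ and $\lambda$ such that $u-K\lambda$ vanishes on $\Omega$. So
$v_2:=(u-K\lambda)|_M$ lies in $\calF_2$, and $Pv_2=f_1$. Thus every admissible
$f$ belongs to $P\calF_2\subset P(\ker\omega)$. By \eqref{e:dict},
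$L^\perp\subset L$. \qed

\section{Reduction, composition and examples}
If $\de M$ is a disjoint union of closed hypersurfaces, then $\Phi$ is the direct
sum of corresponding spaces $\Phi_Y$. Each $\Phi_Y$ depends only on the theory near
$Y$, and its symplectic form changes sign with the coorientation of $Y$.

\subsection{Reduced spaces}
Between transverse hypersurfaces there is in general no well-posed Cauchy problem.
After reduction, however, the evolution is an isomorphism.

\begin{Cor}
Let $\de M=Y_0\sqcup Y_1$ be transverse, and let $C_i$ be the projection of $L$ to
$\Phi_{Y_i}$. Then $C_0$ and $C_1$ are coisotropic, and $L$ induces an
antisymplectic isomorphism $C_0/C_0^\perp\to C_1/C_1^\perp$.
\end{Cor}

\begin{proof}
We have $C_i^\perp=L^\perp\cap\Phi_{Y_i}=L\cap\Phi_{Y_i}\subset C_i$. So $L$ descends
to the graph of a linear bijection, which reverses the forms because $L$ is
isotropic.
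\end{proof}

\subsection{Composition}
These Lagrangian relations are compatible with gluing.

\begin{Prop}
Let a closed transverse hypersurface $Y$ in the interior of $M$ cut it into
domains $M_1$ and $M_2$. Then the evolution relation of $M$ is the composition of
those of $M_1$ and $M_2$.
\end{Prop}

\begin{proof}
A solution on $M$ restricts to solutions with the same class in $\Phi_Y$.
Conversely, let $\phi_i$ be solutions on $M_i$ with the same class in $\Phi_Y$. The
field $\phi$ equal to $\phi_i$ on $M_i$ satisfies $P\phi=0$ across $Y$ in the sense of
distributions. Let $r$ now be a defining function of $Y$, positive on the side of
$M_2$. Suppose that $\phi-a\,h_j(r)$ is smooth near $Y$ for some smooth $a$, which is
the case for $j=0$. Then $\sigma_P(\dd r)a=0$ on $Y$. By \eqref{e:symb}, $a$ lies in
$\Gamma$ where $\rho\ne0$, and hence on all of $Y$. Write $a=\sigma_K(\dd r)c$ on $Y$.
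Subtracting $K(c\,h_{j+1}(r))$ from $\phi$ raises $j$ by one. By Borel's lemma there
is a smooth $\lambda$ on $M_2$, supported near $Y$, such that $\phi_1$ and
$\phi_2-K\lambda$ join to a smooth solution on $M$.
\end{proof}

\subsection{Examples}\label{s:examples}
The first three examples prove Corollary~\ref{c:physics}. In each of them $P$ is a
constant multiple of the Hessian of the action at a solution. So it is formally
self-adjoint, and (G1) follows from gauge invariance.

\begin{Exa}[Wave maps]
For a wave map $\varphi\colon N\to N'$, take $E=\varphi^*TN'$ and $F=0$. Up to
sign, the Jacobi operator is the covariant wave operator plus a curvature term, so
(G2) holds.
\end{Exa}

\begin{Exa}[Maxwell and Yang--Mills fields]
Let $A$ be a Yang--Mills connection for a Lie group whose Lie algebra has an
invariant nondegenerate symmetric form $\kappa$. Let $F$ be the adjoint bundle with
the form $-\kappa$, let $E=T^*N\otimes F$ with the form $g^{-1}\otimes\kappa$, and
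let $K=\dd_A$. If $\delta_A$ is the usual codifferential, then $K^*=-\delta_A$, and
$P=-\delta_A\dd_A$ up to a term of order zero. So
$Q=-(\delta_A\dd_A+\dd_A\delta_A)$ up to such a term, which is (G2). Condition (G3)
follows from $\nabla^A\nabla^A\lambda=\nabla^AK\lambda$. Maxwell theory is the
abelian case.
\end{Exa}

\begin{Exa}[Gravity]
Let $d\ge3$ and $\Ric(g)=cg$ with $c$ constant. Take $E=S^2T^*N$ with the form
$h^{ab}\bar k_{ab}$, where $\bar k=k-\frac12(\operatorname{tr}k)g$, and $F=T^*N$ with
the form $-2g^{-1}$. Put
\[
Ph=-2(\Ric'(h)-ch),\qquad(K\lambda)_{ab}=\nabla_a\lambda_b+\nabla_b\lambda_a.
\]
Then $K^*h=\operatorname{div}\bar h$, and the usual formula for the linearized Ricci
tensor reads $Ph=\Box_gh-K\operatorname{div}\bar h$ up to terms of order zero. This
is (G2). Condition (G3) holds because
\[
2\nabla_a\nabla_b\lambda_e-\nabla_a(K\lambda)_{be}-\nabla_b(K\lambda)_{ae}
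+\nabla_e(K\lambda)_{ab}
\]
is a curvature term of order zero in $\lambda$.
\end{Exa}

The last example shows that Theorem~\ref{t:smooth} needs its assumption on the
boundary.

\begin{Exa}[A degenerate light-like point]\label{x:counter}
On Minkowski space of any dimension $d\geq2$, choose linear coordinates
$(s,z)\in\bbR\times\bbR^{d-1}$ with $\dd s$ null. Let $P=\Box$ and
\[
M=\{(s-1)^2+|z|^4\le1\},
\]
where $|z|$ is the Euclidean norm. This is a convex domain with analytic boundary.
The function $\phi=s^{5/2}$ is a solution of class $C^2$ on $M$ that fails to be
smooth only at the origin. On $\de M$, near the origin, we have
$\sqrt s=|z|^2/\sqrt{2-s}$. So the $1$-jet of $\phi$ along $\de M$ is that of some
$w\in\calF$, and $[w]\in\widehat L=L^\perp$ by Green's formula. If $[w]$ were the
class of a smooth solution $\psi$, then by \eqref{e:weak} the extension of
$\phi-\psi$ by zero would be a compactly supported solution of the wave equation.
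It would then vanish, which is impossible. Hence $L\ne L^\perp$.
\end{Exa}

\end{document}
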